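\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Is}{\operatorname{Is}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Abdef}{\operatorname{Abdef}}

\begin{document}

\begin{frontmatter}

\title{Elementary equivalence of finitely generated nilpotent groups without rings of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Myasnikov and Sohrabi proved that the finitely generated groups elementarily equivalent to a finitely generated nilpotent group $G$ are exactly the abelian deformations of $G$. We give a short self-contained proof of both directions. The original argument interprets a ring of scalars in $G$ and recovers the integers from it by a theorem of Julia Robinson. We replace all of this by an induction on rank and one application of the pigeonhole principle.
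\end{abstract}

\begin{keyword}
Nilpotent group \sep Elementary equivalence \sep Bilinear map \sep Abelian deformation
\MSC 20F18 \sep 03C60
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper returns to a problem solved by Myasnikov and Sohrabi in~\cite{MS}.

\begin{prob}
Given a finitely generated nilpotent group $G$, construct all finitely generated groups $H$ with the same first-order theory.
\end{prob}

Their Characterization Theorem says that $H$ must be an \emph{abelian deformation} of $G$. Such a group is obtained by altering one symmetric 2-cocycle in a description of $G$ as an extension. Our purpose is to give a simpler proof.

The difficulty is that no formula says in general that a tuple generates a group. A formula can, however, force a copy of $G$ in $H$ to have finite index prime to any prescribed integer. It therefore suffices to bound that index, modulo the center, by a number known in advance. We obtain the bounds one abelian quotient at a time, from the fact that an integer determinant of absolute value less than $1$ is zero.

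The first part of the paper (Sections~\ref{rigid:sec} and~\ref{embed:sec}) carries this out. The second part (Sections~\ref{char:sec}--\ref{zilber:sec}) deduces the Characterization Theorem, proves its converse, and treats an example. The results are stated in Section~\ref{prelim:sec}.

Zilber~\cite{Z71} found the first pair of non-isomorphic, elementarily equivalent finitely generated nilpotent groups. Oger~\cite{O83,O91} showed that two finitely generated finite-by-nilpotent groups $G$ and $H$ are elementarily equivalent precisely when $G\times\Z\cong H\times\Z$. Lasserre and Oger~\cite{LO} gave a criterion for polycyclic-by-finite groups. Commutative rings attached to multilinear maps, such as Myasnikov's largest ring of scalars~\cite{M90}, have become the usual tool in the subject. They are used in Oger's later treatment~\cite{O98}, in~\cite{MS}, and in the work on rings with finitely generated additive group~\cite{MOS,S26}.

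The proof in~\cite{MS} interprets such a ring in $G$, makes it act on two refined central series, and writes its zero ideal definably as a product of primes. It then applies Robinson's definition of $\Z$ in number fields~\cite{JR} and a coordinatization theorem. None of these steps occurs below. We do not use Oger's criterion either, or even the definability of the commutator subgroup. The interpretability results of~\cite{MS} have their own interest, and our method does not recover them.

Several ingredients are borrowed. The statement of our intermediate Theorem~\ref{embed:thm} is known: by \cite[Proposition~1.2]{LO}, its conclusion is equivalent to Oger's condition $G\times\Z\cong H\times\Z$. Controlling an index by naming cosets modulo $m$, and proving the converse through the structure of an ultrapower of $\Z$, are standard devices found in both~\cite{LO} and~\cite{MS}. Our reduction to invertible maps is the idea of Schur's lemma. Our estimate is the one in Hurwitz's proof that class numbers are finite \cite[Chapter~12]{IR}. What we contribute is the use of these last two ideas in place of the ring of scalars (Proposition~\ref{main:prop}), and a direct passage from an embedding to a deformation. We know~\cite{O91} only through the accounts in~\cite{LO,MS}, so we cannot rule out an overlap with individual steps of that paper.

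\section{Preliminaries, the method and the main results}\label{prelim:sec}

Throughout, $G$ is a finitely generated nilpotent group, possibly with torsion. We fix notation first and state the results in Subsection~\ref{results:sec}.

\subsection{Logic}

We work in the language of groups, and ``definable'' means definable with parameters. A \emph{section} of $G$ will mean an \emph{abelian} quotient $X/Y$, where $Y\unlhd X$ are definable subgroups of $G$. A subgroup of a section, or a map between products of sections, is definable if its preimage (for a map, the preimage of its graph) is definable in $G$. Definable subgroups of sections, and quotients by them, are again sections. A first-order statement about finitely many sections, definable maps and elements translates into a sentence about $G$ with parameters.

\subsection{Nilpotent groups}

We use two standard facts: $G$ is finitely presented, and all its subgroups are finitely generated \cite{Rob}. The upper central series is written
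$$1=Z_0(G)\le Z_1(G)=Z(G)\le Z_2(G)\le\cdots.$$
For each $i$, one formula without parameters defines $Z_i$ in every group.

For $G'\le K\le G$, the \emph{isolator} $\Is(K)$ is the preimage of the torsion subgroup of $G/K$. Put
$$T=\Is(G'),\qquad N=T\,Z(G),\qquad M=\Is(G'Z(G)),\qquad \bar G=G/N.$$
Then $G/T$ is free abelian, and $M/N$ is the torsion subgroup of $\bar G$. Let $e=|M/N|$ and $I=T\cap Z(G)$. Since $Z(G)/I$ embeds in $G/T$, we can write $Z(G)=I\times G_0$ with $G_0$ free abelian, of rank $p$ say. Such a complement is called an \emph{addition}. We fix one, and note that $N=T\times G_0$. Inside sections and centers we use additive notation.

\subsection{Bilinear maps}

For a finitely generated abelian group $A$, put $A_\Q=A\otimes\Q$, $\rk A=\dim A_\Q$ and $A[m]=\{a\in A:ma=0\}$. A bilinear map $U\times A\to B$ is written $(u,a)\mapsto ua$. It is \emph{non-degenerate in the first variable} if $uA=0$ implies $u=0$. Each element of $U$ or $U_\Q$ induces a linear map $A_\Q\to B_\Q$, which we denote by the same letter.

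\subsection{Extensions and abelian deformations}\label{ext:sec}

For abelian groups $C$ and $D$, the group $\Ext(C,D)$ consists of the symmetric 2-cocycles $C\times C\to D$ modulo coboundaries \cite[Chapter~11]{Rob}. As $\bar G$ is the direct product of $M/N$ and a free abelian group, restriction identifies $\Ext(\bar G,G_0)$ with $\Ext(M/N,G_0)$. In particular,
\begin{equation}\label{kill:eq}
e\cdot\Ext(\bar G,G_0)=0.
\end{equation}

Choose a transversal $\tau:\bar G\to G$ with $\tau(1)=1$, and write
$$\tau(x)\tau(y)=\sigma(x,y)\,f_G(x,y)\,\tau(xy),\qquad \sigma(x,y)\in T,\quad f_G(x,y)\in G_0.$$
Here $f_G$ is the symmetric cocycle of the abelian extension $G/T$ of $G_0$ by $\bar G$. For any symmetric cocycle $f:\bar G\times\bar G\to G_0$, let $G[f]$ be the set $T\times G_0\times\bar G$ with the product
\begin{equation}\label{prod:eq}
(g,z,x)(g',z',y)=\bigl(g\,\tau(x)g'\tau(x)^{-1}\sigma(x,y),\ z+z'+f(x,y),\ xy\bigr).
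\end{equation}
Forgetting the second coordinate gives $G/G_0$. Forgetting the first gives the abelian extension $E_f$ of $G_0$ by $\bar G$ with cocycle $f$. So $G[f]$ is a group, namely the fibre product
\begin{equation}\label{fibre:eq}
G[f]=(G/G_0)\times_{\bar G}E_f.
\end{equation}
Clearly $G\cong G[f_G]$. The isomorphism type of $G[f]$ depends only on the class $[f]\in\Ext(M/N,G_0)$, and $G[\theta f]\cong G[f]$ for every automorphism $\theta$ of $G_0$.

The group $G[f]$ is an extension of $N$ by $\bar G$ with the same coupling as $G$, and its factor set is that of $G$ multiplied by the central cocycle $f-f_G$. In the notation of~\cite{MS}, the group $G$ corresponds to $[f_1]\oplus[f_2]$ with $[f_2]=[f_G]$, and $G[f]$ corresponds to $[f_1]\oplus[f]$.

Apply the elementary divisor theorem to $G_0\cong N/T\le M/T$. It gives a basis $z_1,\dots,z_p$ of $G_0$ and elements $u_1,\dots,u_n\in M$, with $n\le p$, such that
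$$M/N=\langle u_1N\rangle\times\dots\times\langle u_nN\rangle$$
is the invariant factor decomposition, with factors of orders $e_1,\dots,e_n>1$, and
\begin{equation}\label{norm:eq}
u_i^{e_i}\in z_iT\qquad(1\le i\le n).
\end{equation}
This is the normalization of \cite[Section~8]{MS}, where $u_i$ and $z_j$ are called $u_{i_0+i}$ and $u_{i_1+j}$. Remark~\ref{choice:rem} shows that it can be dropped. For $\bar w\in G_0^n$ define a symmetric cocycle on $M/N$ by
$$f_{\bar w}\Bigl(\prod_i u_i^{s_i}N,\ \prod_i u_i^{t_i}N\Bigr)=\sum_{i\,:\,s_i+t_i\ge e_i}w_i\qquad(0\le s_i,t_i<e_i).$$

\begin{defn}[\cite{MS}]\label{abdef:defn}
Let $\bar d=(d_1,\dots,d_n)$ be integers with $\gcd(d_1\cdots d_n,e)=1$, and let $\bar c=(c_{ij})$ be an $n\times n$ integer matrix of determinant $\pm1$. Put
$$\Abdef(G,\bar d,\bar c)=G[f_{\bar w}],\qquad\text{where}\quad w_i=\sum_{j=1}^n c_{ij}d_jz_j.$$
The groups isomorphic to these are the abelian deformations of $G$.
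\end{defn}

If $n=0$, the tuples are empty and the only deformation is $G$ itself.

\subsection{The method and statement of the main results}\label{results:sec}

Let $H\equiv G$ be finitely generated. We study homomorphisms $G\to H$ that preserve a sufficiently large finite set of sentences. They embed any given section of $G$ in the corresponding section of $H$, with index prime to any given integer. We call a section \emph{rigid} if they are onto there. The main step, Proposition~\ref{main:prop}, says that $U$ is rigid whenever there is a definable bilinear map $U\times A\to B$ that is non-degenerate in the first variable. Commutation provides such a map for each upper central factor other than the center. This gives the following result.

\begin{thm}\label{embed:thm}
Let $G$ be a finitely generated nilpotent group, let $H\equiv G$ be finitely generated, and let $m\ge1$. There is an embedding $\phi:G\to H$ such that $H=\phi(G)Z(H)$ and $|H:\phi(G)|$ is finite and prime to $m$.
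\end{thm}

With a suitable addition of $H$ and a suitable transversal, the multiplication of $H$ then takes the form~\eqref{prod:eq}. This yields the main theorem.

\begin{thm}[Characterization Theorem, \cite{MS}]\label{main:thm}
Let $G$ be a finitely generated nilpotent group. Every finitely generated group $H\equiv G$ is isomorphic to $\Abdef(G,\bar d,\bar c)$ for some $\bar d$ and $\bar c$ as in Definition~\ref{abdef:defn}.
\end{thm}

\begin{thm}[Converse, \cite{MS}]\label{converse:thm}
Every abelian deformation of a finitely generated nilpotent group $G$ is elementarily equivalent to $G$.
\end{thm}

\section{Rigid sections and bilinear maps}\label{rigid:sec}

In this section and the next we fix a finitely generated group $H\equiv G$. It satisfies the same identities as $G$, so it is nilpotent and its subgroups are finitely generated.

\subsection{Homomorphisms preserving finitely many sentences}

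Let $\Sigma$ be a finite set of sentences with parameters in $G$, all true in $G$. A homomorphism $\phi:G\to H$ \emph{preserves} $\Sigma$ if these sentences hold in $H$ when each parameter $g$ is replaced by $\phi(g)$.

Such a homomorphism always exists. Take a finite presentation of $G$, and write the parameters as words in its generators. The existence of a tuple satisfying both the defining relations and $\Sigma$ is then a sentence without parameters. It is true in $G$, hence in $H$, and a witness in $H$ defines $\phi$.

We say that a property holds for \emph{almost all} $\phi$ if, for some $\Sigma$, it holds for every homomorphism preserving $\Sigma$. Finitely many such properties hold simultaneously for almost all $\phi$, and so for at least one.

Let $A=X/Y$ be a section. For almost all $\phi$, the formulas for $X$ and $Y$, with parameters moved by $\phi$, define subgroups $Y_\phi\unlhd X_\phi$ of $H$ with abelian quotient $A_\phi$. Add to $\Sigma$ the statements that finitely many generators of $X$ lie in $X$, and likewise for $Y$. Then $\phi$ induces a homomorphism of finitely generated abelian groups
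$$\phi_A:A\to A_\phi.$$
In the same way, a definable bilinear map $U\times A\to B$ gives a bilinear map $U_\phi\times A_\phi\to B_\phi$ for almost all $\phi$. Recording its values on pairs of generators in $\Sigma$, we get $\phi_U(u)\phi_A(a)=\phi_B(ua)$ for all $u$ and $a$.

\begin{lem}\label{index:lem}
Let $A$ be a section and $m\ge1$. For almost all $\phi$, the map $\phi_A$ is injective and its cokernel is finite of order prime to $m$.
\end{lem}

\begin{proof}
Replacing $m$ by a multiple, assume that $m\ge2$ and that $A[m]$ is the whole torsion subgroup of $A$. The groups $A/mA$ and $A[m]$ are finite, so a sentence with parameters lists their elements without repetition. Hence, for almost all $\phi$, the map $\phi_A$ induces bijections
$$A/mA\to A_\phi/mA_\phi,\qquad A[m]\to A_\phi[m].$$
By the first bijection, the cokernel $C$ of $\phi_A$ satisfies $C=mC$. Being finitely generated, $C$ is finite of order prime to $m$. We have $|A/mA|=m^{\rk A}\,|A[m]|$, and similarly for $A_\phi$, so $\rk A=\rk A_\phi$. The kernel of $\phi_A$ is therefore finite and lies in $A[m]$. By the second bijection it is trivial.
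\end{proof}

\begin{defn}
A section $A$ is rigid if $\phi_A$ is onto for almost all $\phi$.
\end{defn}

\begin{cor}\label{rigid:cor}
A section $A$ is rigid in each of the following cases:
\begin{enumerate}
\item[(a)] there is an integer $m\ge1$ such that $mA_\phi\subseteq\phi_A(A)$ for almost all $\phi$;
\item[(b)] $A$ is finite;
\item[(c)] $A$ has a definable subgroup $A_0$ such that $A_0$ and $A/A_0$ are rigid.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), for almost all $\phi$ the cokernel is killed by $m$ and has order prime to $m$. Case (b) follows from (a) by preserving the sentence $mA=0$, where $m=|A|$. In case (c), for almost all $\phi$ the image of $\phi_A$ contains $(A_0)_\phi$ and maps onto $(A/A_0)_\phi=A_\phi/(A_0)_\phi$.
\end{proof}

\subsection{Non-degeneracy implies rigidity}

\begin{prop}\label{main:prop}
Let $U$, $A$ and $B$ be sections, and let $U\times A\to B$ be a definable bilinear map that is non-degenerate in the first variable. Then $U$ is rigid.
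\end{prop}

\begin{proof}
We use induction on $\rk A+\rk B$. By Corollary~\ref{rigid:cor}(b) we may assume that $U$ is infinite. If $uA$ is finite, then $u$ has finite order by non-degeneracy. So each $u\in U$ of infinite order induces a non-zero map $A_\Q\to B_\Q$. In particular $\rk A>0$.

\medskip\noindent\emph{Case 1: for some $u\in U$ of infinite order, this map is not bijective.}
Consider the definable subgroups $K=\{a\in A:ua=0\}$ and $J=uA$. Then $0<\rk K<\rk A$ or $0<\rk J<\rk B$. In the first case put $U_0=\{v\in U:vK=0\}$ and take the induced maps
$$U_0\times A/K\to B,\qquad U/U_0\times K\to B.$$
In the second case put $U_0=\{v\in U:vA\subseteq J\}$ and take
$$U_0\times A\to J,\qquad U/U_0\times A\to B/J.$$
In either case both maps are definable, are non-degenerate in the first variable, and have a smaller sum of ranks. So $U_0$ and $U/U_0$ are rigid, and $U$ is rigid by Corollary~\ref{rigid:cor}(c).

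\medskip\noindent\emph{Case 2: every non-zero element of $U_\Q$ induces a bijection $A_\Q\to B_\Q$.}
Fix $u_0\in U$ of infinite order. Choose $t\ge1$ that kills the finite group $B/u_0A$ and the torsion subgroups of $U$ and $A$. Then two first-order statements hold:
\begin{gather}
tB\subseteq u_0A,\label{onto:eq}\\
\forall u\in U\ \forall a\in A\quad\bigl(ua=0\ \rightarrow\ tu=0\ \vee\ ta=0\bigr).\label{domain:eq}
\end{gather}
For $x\in U_\Q$, the map $t\,u_0^{-1}x$ is an endomorphism of $A_\Q$. Put
$$P(x)=\det(t\,u_0^{-1}x).$$
This is a polynomial function on $U_\Q$, and $P(x)=0$ if and only if $x=0$.

Choose coordinates in which $U_\Q=\Q^r$ and the image of $U$ is $\Z^r$. By continuity there is an integer $s\ge1$ such that $|P(x)|<1$ whenever all coordinates of $x$ have absolute value less than $1/s$. Put $Q=s^r$, and cut $[0,1)^r$ into $Q$ half-open cubes of side $1/s$. For any $x\in U_\Q$, two of the points $0,x,2x,\dots,Qx$ fall in the same cube modulo $\Z^r$. Hence
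\begin{equation}\label{box:eq}
|P(qx-u)|<1\quad\text{for some integer }1\le q\le Q\text{ and some }u\in U.
\end{equation}
Note that $t$, $P$ and $Q$ were chosen without reference to $\phi$.

By Lemma~\ref{index:lem}, for almost all $\phi$ we may regard $U$, $A$, $B$ as subgroups of finite index in $U_\phi$, $A_\phi$, $B_\phi$. The larger groups then give the same rational vector spaces and the same map $U_\Q\times A_\Q\to B_\Q$. For almost all $\phi$ they also satisfy \eqref{onto:eq} and~\eqref{domain:eq}. Fix such a $\phi$.

Let $v\in U_\phi$. By~\eqref{onto:eq} we have $t\,vA_\phi\subseteq u_0A_\phi$. So $t\,u_0^{-1}v$ maps the image of $A_\phi$, which is a full lattice in $A_\Q$, into itself. Thus \emph{$P$ takes integer values on $U_\phi$}.

Now apply~\eqref{box:eq} to the image of $v$, and put $w=qv-u\in U_\phi$. The integer $P(w)$ has absolute value less than $1$, so it is zero. Hence $w$ has finite order, say $k$. Take $a\in A$ of infinite order. Then $w(ka)=0$ and $tka\ne0$, so $tw=0$ by~\eqref{domain:eq}. Therefore $tqv=tu\in U$.

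We have shown that $(t\cdot Q!)\,U_\phi\subseteq U$ for almost all $\phi$. By Corollary~\ref{rigid:cor}(a), $U$ is rigid.
\end{proof}

\section{Elementary equivalence and embeddings}\label{embed:sec}

\begin{proof}[Proof of Theorem~\ref{embed:thm}]
Write $Z_i=Z_i(G)$, and let $i\ge2$. Since $Z_{i-1}/Z_{i-2}$ is central in $G/Z_{i-2}$, the map
$$Z_i\times G\to Z_{i-1}/Z_{i-2},\qquad(x,g)\mapsto[x,g]Z_{i-2},$$
is a homomorphism in each variable. Its kernel in the first variable is $Z_{i-1}$. Its kernel $C_i$ in the second variable is definable and contains $G'$. Proposition~\ref{main:prop}, applied to
$$Z_i/Z_{i-1}\times G/C_i\to Z_{i-1}/Z_{i-2},$$
shows that $Z_i/Z_{i-1}$ is rigid.

Combining this with Lemma~\ref{index:lem}, we find one $\phi$ for which the induced map $Z_i/Z_{i-1}\to Z_i(H)/Z_{i-1}(H)$ is bijective for all $i\ge2$, and is injective with finite cokernel of order prime to $m$ for $i=1$. Then $\phi$ is injective and induces an isomorphism $G/Z(G)\to H/Z(H)$. So $H=\phi(G)Z(H)$, and $|H:\phi(G)|=|Z(H):\phi(Z(G))|$ is finite and prime to $m$.
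\end{proof}

\section{Elementary equivalence and abelian deformations}\label{char:sec}

The rest of the proof of Theorem~\ref{main:thm} is algebraic. We begin by removing the coordinates from Definition~\ref{abdef:defn}.

\begin{lem}\label{alpha:lem}
Up to isomorphism, the abelian deformations of $G$ are exactly the groups $G[\alpha f_G]$ with $\alpha\in\End(G_0)$ and $\gcd(\det\alpha,e)=1$.
\end{lem}

\begin{proof}
Put $\bar z=(z_1,\dots,z_n)$. Computing the cocycle of $M/T$ with the transversal $\prod u_i^{s_i}T$, $0\le s_i<e_i$, and using~\eqref{norm:eq}, we get $[f_G]=[f_{\bar z}]$. Hence $[\alpha f_G]=[f_{\alpha\bar z}]$ for every $\alpha$.

Given $\bar d$ and $\bar c$, put $\alpha z_i=\sum_j c_{ij}d_jz_j$ for $i\le n$, and $\alpha z_i=z_i$ for $i>n$. Then $\det\alpha=\pm d_1\cdots d_n$ and $G[\alpha f_G]\cong\Abdef(G,\bar d,\bar c)$.

Conversely, let $\det\alpha$ be prime to $e$. We may assume that $n\ge1$, so $e>1$. The elements $\alpha z_1,\dots,\alpha z_n$ are linearly independent modulo every prime $\ell\mid e$, and in particular they generate a subgroup of rank $n$. By the elementary divisor theorem, this subgroup has a basis $d_1y_1,\dots,d_ny_n$, where $y_1,\dots,y_p$ is a basis of $G_0$. So $\alpha z_i=\sum_jc_{ij}d_jy_j$ with $\det(c_{ij})=\pm1$. Independence modulo $\ell$ shows that $\ell$ divides no $d_j$. If $\theta$ is the automorphism $y_j\mapsto z_j$ of $G_0$, then
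\[G[\alpha f_G]\cong G[\theta\alpha f_G]\cong\Abdef(G,\bar d,\bar c).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
By Theorem~\ref{embed:thm} we may assume that $G\le H$, that $H=G\,Z(H)$, and that $k=|H:G|$ is prime to $e\cdot|\Is(H')/H'|$. Here $\Is(H')$ is the isolator in $H$. It follows that $G\unlhd H$ and
$$H'=G',\qquad G\cap\Is(H')=T,\qquad G\cap Z(H)=Z(G),\qquad|Z(H):Z(G)|=k.$$
As in the proof of \cite[Proposition~1.2]{LO}, the group $\Is(H')/T$ embeds in $H/G$ and is a quotient of $\Is(H')/H'$, so it is trivial. Thus $\Is(H')=T$ and $T\cap Z(H)=I$.

We first choose an addition of $H$. Let $\rho_G:Z(G)\to I$ be the projection along $G_0$, and let $\rho_H:Z(H)\to I$ be the projection along any addition of $H$. Write $ak+be=1$ with $a,b\in\Z$, and define
$$\rho:Z(H)\to I,\qquad\rho(z)=a\,\rho_G(kz)+be\,\rho_H(z).$$
This homomorphism is the identity on $I$, so $H_0=\ker\rho$ is an addition of $H$. On $G_0$ it equals $e\beta$, where $\beta:G_0\to I$ is the restriction of $b\rho_H$. Hence
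\begin{equation}\label{split:eq}
z=\alpha(z)+\beta(ez)\qquad(z\in G_0)
\end{equation}
for a homomorphism $\alpha:G_0\to H_0$. Modulo $I$, the map $\alpha$ is the inclusion $Z(G)/I\to Z(H)/I$, so it is injective with image of index $k$.

Next we choose a transversal. The subgroup $T\,Z(H)=T\times H_0$ meets $G$ in $N$, and together with $G$ it generates $H$. So $H/(T\times H_0)=\bar G$, and $\tau$ is a transversal for this quotient too. By~\eqref{kill:eq} there is a function $h:\bar G\to G_0$ with
$$ef_G(x,y)=h(x)+h(y)-h(xy).$$
Put $\tau'(x)=\tau(x)\,\beta(h(x))^{-1}$. As $\beta$ takes central values, $\tau'(x)$ acts on $T$ as $\tau(x)$ does. Using~\eqref{split:eq}, we obtain
\begin{align*}
\tau'(x)\tau'(y)&=\sigma(x,y)\,f_G(x,y)\,\beta\bigl(ef_G(x,y)\bigr)^{-1}\,\tau'(xy)\\
&=\sigma(x,y)\,\alpha\bigl(f_G(x,y)\bigr)\,\tau'(xy).
\end{align*}

Each element of $H$ is uniquely $g\,z\,\tau'(x)$ with $g\in T$, $z\in H_0$ and $x\in\bar G$. In these coordinates the product is~\eqref{prod:eq} with $f=\alpha f_G$. Identify $H_0$ with $G_0$ by any isomorphism; both are free abelian of rank $p$. Then $H\cong G[\alpha f_G]$, and $|\det\alpha|=k$ is prime to $e$. Lemma~\ref{alpha:lem} completes the proof.
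\end{proof}

\begin{rem}\label{choice:rem}
Lemma~\ref{alpha:lem}, and with it Theorems~\ref{main:thm} and~\ref{converse:thm}, holds without the normalization~\eqref{norm:eq}. Take any basis $z_1,\dots,z_p$ of $G_0$ and any generators $u_iN$ of an invariant factor decomposition of $M/N$. Define $w_i\in G_0$ by $u_i^{e_i}\in w_iT$, so that $[f_G]=[f_{\bar w}]$.

For a prime $\ell\mid e$, those $w_i$ with $\ell\mid e_i$ are independent modulo $\ell$. Indeed, $G/T$ is torsion-free, so a relation $\sum a_iw_i\in\ell G_0$ among them gives $\prod u_i^{a_ie_i/\ell}\in N$, and then $\ell\mid a_i$. Moving $u_i$ within its coset changes $w_i$ by an arbitrary element of $e_iG_0$. Since $n\le p$, the Chinese remainder theorem lets us make all of $w_1,\dots,w_n$ independent modulo every $\ell\mid e$. They then extend to a basis of $G_0/eG_0$ over $\Z/e\Z$. Thus $[f_G]=[\gamma f_{\bar z}]$ for some $\gamma\in\End(G_0)$ invertible modulo $e$. By~\eqref{kill:eq}, the classes $[\alpha f_G]$ and $[\alpha f_{\bar z}]$, with $\det\alpha$ prime to $e$, range over the same set. This is all that the proof of the lemma needs.
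\end{rem}

\section{The converse}\label{converse:sec}

A star denotes the ultrapower over a fixed non-principal ultrafilter on $\mathbb N$.

\begin{lem}\label{ultra:lem}
Let $\alpha\in\End(G_0)$ have determinant prime to $e$. Then $\alpha^*+e\beta$ is an automorphism of $G_0^*$ for some $\beta\in\End(G_0^*)$.
\end{lem}

\begin{proof}
The identifications $\Z^*/j\Z^*=\Z/j\Z$ give a homomorphism from $\Z^*$ to $\widehat\Z=\prod_\ell\Z_\ell$, the product of the groups of $\ell$-adic integers. It is onto: $\xi$ is the image of any sequence $(a_j)$ with $a_j\equiv\xi\pmod{j!}$. Its kernel $D=\bigcap_j j\Z^*$ is divisible because $\Z^*$ is torsion-free, so $D$ is a direct summand. Hence
$$\Z^*\cong X\oplus Y,\qquad X=\prod_{\ell\mid e}\Z_\ell,\qquad Y=D\oplus\prod_{\ell\nmid e}\Z_\ell.$$
Thus $G_0^*\cong X^p\oplus Y^p$, and $\alpha^*$ acts on each summand by the integer matrix of $\alpha$. This matrix is invertible on $X^p$, and multiplication by $e$ is invertible on $Y^p$. Take $\beta=0$ on $X^p$ and $\beta=e^{-1}(1-\alpha^*)$ on $Y^p$.
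\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse:thm}]
Write $f=f_G$. By Lemma~\ref{alpha:lem} it suffices to treat $G[\alpha f]$ with $\det\alpha$ prime to $e$. Let $\theta=\alpha^*+e\beta$ be the automorphism from Lemma~\ref{ultra:lem}.

The groups $E_f^*$ and $E_{\alpha f}^*$ are the extensions of $G_0^*$ by $\bar G^*$ with cocycles $f^*$ and $\alpha^*f^*$. By~\eqref{kill:eq}, $ef$ is a coboundary, and hence so is $ef^*$. Therefore $\alpha^*f^*$ is cohomologous to $\theta f^*$. As $\theta$ is an automorphism, there is an isomorphism $E_f^*\to E_{\alpha f}^*$ commuting with the projections to $\bar G^*$. Ultrapowers commute with the fibre product~\eqref{fibre:eq}, so $G[f]^*\cong G[\alpha f]^*$. By \L o\'s's theorem, $G\equiv G[\alpha f]$.
\end{proof}

\section{Zilber's example}\label{zilber:sec}

We illustrate the theorem on the example analyzed in \cite[Section~11]{MS}. In the variety of nilpotent groups of class at most $2$, let
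$$G=\langle a,b,c,d\mid a^5\text{ is central},\ [a,b][c,d]=1\rangle.$$
Here $G/G'\cong\Z^4$, so $T=G'$. The group $G'$ is the direct product of the cyclic groups generated by $[a,b]$, $[a,c]$, $[a,d]$, of order $5$, and by $[b,c]$, $[b,d]$, of infinite order. Taking commutators with $b$ and $c$ shows that $Z(G)=G'\times\langle a^5\rangle$. So we may take $G_0=\langle a^5\rangle$, and then $p=n=1$ and $e=5$.

By Theorem~\ref{main:thm} and Lemma~\ref{alpha:lem}, each finitely generated $H\equiv G$ is isomorphic to $G[\alpha f_G]$ for an integer $\alpha$ prime to $5$. This group depends only on $\pm\alpha$ modulo $5$, which leaves $G$ and $G[2f_G]$. Zilber~\cite{Z71} showed that replacing the last relation by $[a,b]^2[c,d]=1$ gives a group elementarily equivalent, but not isomorphic, to $G$. His two groups are therefore the only finitely generated models of their theory, up to isomorphism.

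\begin{thebibliography}{99}

\bibitem{IR} K. Ireland, M. Rosen, \emph{A Classical Introduction to Modern Number Theory}, 2nd ed., Springer, 1990.

\bibitem{LO} C. Lasserre, F. Oger, Direct products and elementary equivalence of polycyclic-by-finite groups, arXiv:1309.2490 (2013).

\bibitem{M90} A. G. Myasnikov, Definable invariants of bilinear mappings, Siberian Math. J. 31 (1990) 89--99.

\bibitem{MOS} A. G. Myasnikov, F. Oger, M. Sohrabi, Elementary equivalence of rings with finitely generated additive groups, Ann. Pure Appl. Logic 169 (2018) 514--522.

\bibitem{MS} A. G. Myasnikov, M. Sohrabi, Elementary coordinatization of finitely generated nilpotent groups, arXiv:1311.1391 (2013).

\bibitem{O83} F. Oger, Cancellation and elementary equivalence of groups, J. Pure Appl. Algebra 30 (1983) 293--299.

\bibitem{O91} F. Oger, Cancellation and elementary equivalence of finitely generated finite-by-nilpotent groups, J. London Math. Soc. (2) 44 (1991) 173--183.

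\bibitem{O98} F. Oger, Elementary equivalence for finitely generated nilpotent groups and multilinear maps, Bull. Austral. Math. Soc. 58 (1998) 479--493.

\bibitem{Rob} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem{JR} J. Robinson, The undecidability of algebraic rings and fields, Proc. Amer. Math. Soc. 10 (1959) 950--957.

\bibitem{S26} M. Sohrabi, Arbitrary models of the complete first-order theories of FDZ-rings, arXiv:2603.27730 (2026).

\bibitem{Z71} B. I. Zilber, An example of two elementarily equivalent but not isomorphic finitely generated metabelian groups, Algebra i Logika 10 (1971) 309--315.

\end{thebibliography}

\end{document}
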